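# Short proofs of Zhang's theorems on calibrations of cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang proved that a cone satisfying Lawlor's criterion has a calibration that is smooth away from the vertex, and that a cone over a minimal product has no calibration that is smooth at the vertex. We give short, self-contained proofs of both theorems. For the first, we take a rounded maximum of three functions. For the second, we observe that one integral vanishes. We also settle two borderline cases of Lawlor's criterion that the earlier proof leaves out.

## 1. Results

Let $L\subset S^N$ be a closed, embedded, oriented minimal submanifold of dimension $k$, with $1\le k<N$. Its cone $C(L)=\{rx:r>0,\ x\in L\}$ has dimension $m=k+1$. A *calibration* of $C(L)$ is a closed $m$-form of comass at most one that restricts to the volume form of $C(L)$.

Write a normal vector to $L\subset S^N$ at $x$ as $z=\theta v$, with $\theta=|z|$, and let $A_z$ be its shape operator. Put
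$$
E(z)=\cos\theta\,x+\sin\theta\,v,\qquad J(z)=\det(\cos\theta\,I-\sin\theta\,A_v),\qquad P(\theta)=\min_{|z|=\theta}J(z).
$$
The *focal radius* $\theta_{\rm foc}$ is the first zero of $P$. The *normal radius* $R$ is the least length of a geodesic that leaves $L$ normally and returns to $L$.

A *Lawlor profile* with vanishing angle $\theta_0<\theta_{\rm foc}$ is a Lipschitz function $f\ge0$ on $[0,\theta_0]$ such that
$$
f(0)=1,\qquad f(\theta_0)=0,\qquad f^2+f'^2/m^2\le P^2\quad\text{a.e.}\tag{1}
$$
With $t=\tan\theta$, $f=h(t)\cos^m\theta$ and $P=p(t)\cos^k\theta$, this is Lawlor's inequality $(h-th'/m)^2+(h'/m)^2\le p^2$. Lawlor's criterion [L] says that $C(L)$ minimizes area if $\theta_0\le R/2$. His calibration is in general discontinuous along a hypersurface, and need not be smooth along the cone.

**Theorem A.** *If $L$ has a Lawlor profile with $\theta_0\le R/2$, then $C(L)$ has a calibration that is smooth on $\mathbb R^{N+1}\setminus\{0\}$. If $\theta_0<R/2$, the calibration can be chosen simple (decomposable) at every point.*

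**Theorem B.** *Let $X$ and $Y$ be closed submanifolds of Euclidean spaces, both of positive dimension, such that $X\times Y$ lies in the unit sphere. Then no form that is continuous on a neighbourhood of the origin restricts to a Riemannian volume form of $C(X\times Y)$ there.*

**Corollary C.** *Let $L$ be any closed, embedded, oriented minimal submanifold of positive dimension in a sphere. For large $n$, the cone over the minimal product $L_n=n^{-1/2}(L\times\dots\times L)$ of $n$ copies has a calibration that is smooth away from the origin. It has no calibration that is continuous on the whole space.*

### Previous results

Theorem A with $\theta_0<R/2$ is [Z1, Theorem 1.1]. The proof there starts from two solutions of the singular initial value problem given by equality in (1), with expansions $h=1-a_{\max}t^2+\cdots$ and $h=1-a_{\min}t^2+\cdots$. It chooses a parabola strictly between them. It then continues the parabola by the differential equation, making smooth deformations at both ends.

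In [Z1, §4.2] the criterion is understood "in the practical sense": the slower solution vanishes later than the faster one, but before $R/2$. Since $P$ cannot vanish where a solution is positive, this implies $\theta_0<\theta_{\rm foc}$. Thus Theorem A contains Zhang's theorem. Neither paper treats a least vanishing angle exactly equal to the focal radius.

Theorem B was proved for minimal products with a hypersurface factor in [Z1, Theorem 1.4]. That proof uses the Harvey–Lawson decomposition of a calibration and Simons' theorem on Gauss images. It was extended to all products in [Z2, Theorem 1.3 and §3], using the same decomposition followed by Stokes' theorem on one factor. For several factors, take $X$ to be the first and $Y$ the product of the rest.

Corollary C is [Z1, Corollary 1.5], as extended by [Z2]. Its proof there also uses the main theorem of [Z3]. These results supply the local models for the duality obstruction on compact manifolds in [Z1, §6], a construction we do not repeat.

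### What is new

* Given the two solutions assumed in [Z1], our proof of Theorem A is the single Step 3 below: take a rounded maximum.
* Steps 1 and 2 remove that assumption. We solve no singular initial value problem and use no expansion of its solutions. As a result, the case $a_{\min}=a_{\max}$ is included. Section 5 adds the case $\theta_0=R/2$.
* The proof of Theorem B needs no decomposition lemma. It does not even use the comass bound.
* Corollary C follows from an explicit profile, without [Z3].

The form (3) below is Lawlor's, and the use of a parabola near the cone is Zhang's. Rounded maxima go back to Richberg [R]. Patching a local smooth subsolution to a strict one is familiar in weak KAM theory; compare [B].

## 2. Proof of Theorem B

We may assume that $X$ and $Y$ are connected. Suppose that $\phi$ is such a form. The tangent planes of a cone are constant along rays. By continuity, the constant form $\phi_0=\phi(0)$ therefore also restricts to a volume form of the cone.

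Let $\beta$ be the contraction of $\phi_0$ with the position vector $(x,y)$. Then $\beta$ restricts to a volume form of $X\times Y$. In particular $X$ and $Y$ are orientable, and $\int_{X\times Y}\beta\ne0$.

But $\beta$ has linear coefficients, so it is a linear combination of the forms
$$
(x_i\,dx_I)\wedge dy_K\qquad\text{and}\qquad dx_I\wedge(y_j\,dy_K).
$$
Only terms with $|I|=\dim X$ and $|K|=\dim Y$ contribute to the integral. By Fubini, each contribution has a factor $\int_Ydy_K$ or $\int_Xdx_I$. Both vanish, because constant forms of positive degree are exact. This is a contradiction. ∎

## 3. Proof of Theorem A when $\theta_0<R/2$

### Lawlor's setting

Let $\tan\alpha_i$ be the eigenvalues of $A_v$. Then $\partial_\theta\log J=-\sum_i\tan(\theta+\alpha_i)$. This is strictly decreasing, and it vanishes at $\theta=0$ by minimality. Hence
$$
\partial_\theta J<0\qquad\text{for }0<\theta<\theta_{\rm foc}.\tag{2}
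$$

The map $E$ is a local diffeomorphism for $\theta<\theta_{\rm foc}$. Let $\rho\le\theta_{\rm foc}$ be the largest radius such that $E$ is injective on $\{\theta<\rho\}$. If $\rho<\theta_{\rm foc}$, the boundary of this tube touches itself, with opposite outward normals. The two normal geodesics to the touching point then join into one, so $R\le2\rho$ (see [L, Lemma 1.3.1]). Thus $\rho\ge\min(\theta_{\rm foc},R/2)$. In this section we use only that $\theta_0<\rho$.

Let $\pi$ be the projection of the tube to $L$, and let $r$ be the Euclidean radius. On the orthogonal complement of a fibre of $\pi$, the differential of $E$ is $\cos\theta\,I-\sin\theta\,A_v$, with image $T_xL$. So on the cone over the tube we have $r^k\pi^*\mathrm{vol}_L=\xi/J$, where $\xi$ is the unit $k$-covector of $T_xL$.

For a function $F$ on the tube, set
$$
\phi_F=d\Big(\frac{r^m}{m}\,F\,\pi^*\mathrm{vol}_L\Big)=\frac1J\Big(F\,dr+\frac rm\,dF\Big)\wedge\xi.\tag{3}
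$$
This form is closed and simple. Its norm, which is also its comass, is $[F]/J$, where
$$
[F]=\big(F^2+|\nabla F|^2/m^2\big)^{1/2}
$$
and $\nabla$ is the gradient along the fibres of $\pi$. If $F=1$ on $L$, then $\phi_F$ restricts to the volume form of $C(L)$. It therefore suffices to find

> a smooth function $F$, compactly supported in the tube, with $F=1$ on $L$ and $[F]\le J$.

### Step 1. A polynomial near $L$

Put $a=m^2/4$ and $c(z)=\frac23\operatorname{tr}A_z^3$. Define the smooth function
$$
q(z)=1-a\theta^2+c(z)+D\theta^4 .
$$

**Claim 1.** *If the constant $D$ is large, then $[q]<J$ for all small $\theta>0$.*

Since $\operatorname{tr}A_v=0$, Taylor expansion gives
$$
J^2=1-(k+|A_v|^2)\theta^2-c+O(\theta^4).
$$
Hence $P^2=1-\mu\theta^2+O(\theta^3)$, where $\mu=k+\max_v|A_v|^2$.

We first check the standard stability inequality $\mu\le a$. Let $y=1-f\ge0$. By (1), $y'^2\le m^2(2y+P^2-1)$. Since $P\le1$, integration gives
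$$
1-f\le m^2\theta^2/2.\tag{4}
$$
So $\ell=\limsup_{\theta\to0}y/\theta^2$ is finite, and $|y'|\le m\theta\sqrt{2\ell-\mu+o(1)}$. Integrating again gives $\ell^2\le a(2\ell-\mu)$. Therefore $a\mu\le2a\ell-\ell^2\le a^2$, as required.

Now $\partial_\theta q=-2a\theta+3c/\theta+4D\theta^3$, and the angular part of $\nabla q$ is $O(\theta^2)$. Using $m^2=4a$, we get
$$
[q]^2=1-a\theta^2-c-2D\theta^4+O(\theta^4)+O_D(\theta^5),
$$
where only the last error term depends on $D$. Since $k+|A_v|^2\le a$, comparison with $J^2$ proves the claim.

### Step 2. A solution that rises above $q$

Let $0<b\le\theta_0$, and solve the regular initial value problem
$$
g'=-m\sqrt{P^2-g^2},\qquad\text{with any value } g(b)\in\big(f(b),P(b)\big).\tag{5}
$$

**Claim 2.** *The solution extends to a $C^1$ function on $[0,b]$. There are arbitrarily small $\delta>0$ with $g(\delta)>\max_{|z|=\delta}q$.*

As $\theta$ decreases, $g$ increases. It cannot reach $P$ at a positive angle: there $g'$ would vanish, so (2) would force $g>P$ just to the right. Thus $g$ exists on $(0,b]$, with $0<g<P$ and $g'<0$.

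Put $w=g-f$. By (1) and (5), $f'^2-g'^2\le m^2(g^2-f^2)$. So almost everywhere on $\{w>0\}$,
$$
w'^2+2|g'|\,w'\le2m^2w.\tag{6}
$$
In particular $(\log w)'\le m^2/|g'|$, so $w$ stays positive on $(0,b]$. Thus $f<g<P$. It follows that $g\to1$ and $g'\to0$ as $\theta\to0$.

Suppose the last assertion of the claim fails. Then $g\le1-a\theta^2+O(\theta^3)$. By (5) and $\mu\le a$, we get $2|g'|\ge m^2\theta-O(\theta^2)$. Wherever $s=\theta w'/w$ is positive, (6) now gives
$$
\frac{w}{\theta^2}\,s^2+\big(m^2-O(\theta)\big)\,s\le2m^2 .
$$
Dropping the first term gives $s\le2+O(\theta)$. By integration, $w/\theta^2$ has a positive lower bound near $0$. Keeping the first term then gives $s\le\gamma$ near $0$, for a constant $\gamma<2$. So $w/\theta^\gamma$ has a positive lower bound near $0$. Since $w\le1-f$, this contradicts (4).

### Step 3. Take the maximum

Use (5) with $b=\theta_0$. Since $P(\theta_0)>0$, a small enough $g(\theta_0)>0$ gives a solution that continues to the right and is negative at some $\theta_1<\rho$. By Claims 1 and 2, choose $\delta<b$ such that $[q]<J$ for $0<\theta\le\delta$, and $g>q$ where $\theta=\delta$.

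Multiply $g$ by a constant slightly less than $1$, and approximate the result in $C^1[0,\theta_1]$ by a polynomial $G(\theta)$. We obtain
$$
[G]<P\ \text{ on }[0,\theta_1],\qquad G(0)<1,\qquad G>\max(q,0)\ \text{ where }\theta=\delta,\qquad G(\theta_1)<0 .
$$
Define
$$
F=\begin{cases}M(q,G)&\theta\le\delta,\\ M(G,0)&\delta\le\theta\le\theta_1,\\ 0&\text{elsewhere,}\end{cases}
$$
where $M$ is the rounded maximum
$$
M(u_1,u_2)=u_2+\int_{-\infty}^{u_1-u_2}\chi(t)\,dt .
$$
Here $\chi:\mathbb R\to[0,1]$ is smooth, vanishes on $(-\infty,-\varepsilon]$, and satisfies $\chi(t)+\chi(-t)=1$.

Where $|u_1-u_2|\ge\varepsilon$, we have $M=\max(u_1,u_2)$. Everywhere, $\nabla M=\chi\nabla u_1+(1-\chi)\nabla u_2$, and $M$ is within $2\varepsilon$ of $\chi u_1+(1-\chi)u_2$. The triangle inequality gives
$$
[M(u_1,u_2)]\le\max([u_1],[u_2])+2\varepsilon.\tag{7}
$$

For all small $\varepsilon$, we have $F=q$ on a fixed open neighbourhood $U$ of $L$. Also $F=G$ near $\theta=\delta$, and $F=0$ near $\theta=\theta_1$. So $F$ is smooth, compactly supported, and equal to $1$ on $L$.

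On $U$ we have $[F]=[q]\le J$. Outside $U$, the inequalities $[q]<J$ for $\theta\le\delta$ and $[G]<J$ for $\theta\le\theta_1$ hold with a uniform margin, by compactness. So (7) gives $[F]\le J$ for small $\varepsilon$. The form $\phi_F$, extended by zero, is the required calibration. ∎

**Remark.** Under the assumptions of [Z1], Steps 1 and 2 can be skipped. In that setting $\mu<a$, and the slower solution is $g=1-a'\theta^2+o(\theta^2)$ with $a'<a$. Step 3 applies directly to this $g$ and $q=1-a\theta^2$. To make $G$ end below zero, stop just before the zero of $g$ and subtract a small constant from the scaled function, or continue $g$ past its zero when $P$ is positive there.

## 4. Proof of Corollary C

The second assertion is Theorem B. For the first, apply Section 3 to $L_n$, so that $m=n\dim L+1$. The positive constants $C_i$ below depend only on $L$.

A unit normal $v=(v_1,\dots,v_n)$ to $L_n$ has shape operator $\sqrt n\bigoplus_iA_{v_i}$, where the $A_{v_i}$ are Euclidean shape operators of $L$. Hence $|A_v|^2\le C_1n$.

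The Euclidean normal map $(x,u)\mapsto x+u$ of $L_n$ is injective for $|u|<C_2/\sqrt n$, since this holds in each factor. Moreover $E(z)=x+u$ for a Euclidean normal $u$ with $|u|\le\theta$. Together with the curvature bound, this gives $\rho\ge C_3/\sqrt n$. Thus $\pi/m<\rho$ for large $n$.

We have $\operatorname{tr}A_v=0$, and $\log(1-t)\ge-t-t^2$ for $|t|\le\frac12$. So for large $n$ and $\theta\le\pi/m$,
$$
\log J\ge k\log\cos\theta-|A_v|^2\tan^2\theta\ge-C_4n\theta^2 .
$$
Consequently
$$
P\ge1-C_4n\theta^2\ge1-m^2\theta^2/\pi^2\ge\cos(m\theta/2).
$$
The function $f=\cos^2(m\theta/2)$ satisfies $f^2+f'^2/m^2=\cos^2(m\theta/2)$. It is therefore a Lawlor profile with $\theta_0=\pi/m<\rho$. ∎

## 5. The endpoint $\theta_0=R/2$

This section is not needed for Zhang's theorems. By Section 3, the only remaining case of Theorem A is $\theta_0=\rho<\theta_{\rm foc}$. We let the tube overlap itself slightly and add the forms from the different sheets.

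For a normal vector $z\ne0$, let $e(z)$ be the unit $m$-covector $d\theta\wedge\xi$ at $E(z)$.

**Touching sheets have different covectors.** Suppose $z_1\ne z_2$ have length $\rho$ and the same image $o$. Let $d_1,d_2$ be the corresponding smooth branches of $\theta$ near $o$. The sets $\{d_i<\rho\}$ are disjoint, so $\operatorname{grad}d_1=-\operatorname{grad}d_2$ at $o$. In particular, no third sheet passes through $o$.

On the hypersurface $\{d_1=\rho\}$, the function $d_1+d_2$ has a minimum at $o$, where its full gradient vanishes. So its Hessian is nonnegative on the tangent space of that hypersurface.

If $e(z_1)=e(z_2)$, then $L$ has the same tangent $k$-plane at the two base points. The trace of the Hessian on this plane is $\partial_\theta\log J(z_1)+\partial_\theta\log J(z_2)$, which is negative by (2). Hence $e(z_1)\ne e(z_2)$. This is Frankel's argument [F]; see [C] for its use in Lawlor's criterion in codimension one.

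**The overlap.** By compactness and the local injectivity of $E$, there is $\sigma\in(1,2)$ with the following property for all small $\eta>0$. Each point has at most two preimages in $\{\theta\le\rho+\eta\}$, and two distinct preimages satisfy
$$
|e(z_1)+e(z_2)|\le\sigma .
$$
Both preimages lie in the shell $|\theta-\rho|\le\eta$. Indeed, one has length at least $\rho$. Since $\operatorname{dist}(E(z),L)=|z|$ for $|z|\le\rho$, their common image is at distance at least $\rho-\eta$ from $L$.

**The profile.** Fix $\kappa$ with $\frac12<\kappa<\frac1\sigma$, and put $b=\rho-\eta-\eta^2$. Choose a continuous function $\tau:[b,\rho+\eta]\to[\kappa,1]$ with $\tau(b)=1$ and $\tau=\kappa$ on the shell. Solve
$$
g'=-m\tau\sqrt{P^2-g^2},\qquad g(\rho+\eta)=-\eta^2 .
$$
As $\eta\to0$,
$$
g(b)=2\kappa mP(\rho)\eta+o(\eta),\qquad f(b)\le\int_b^\rho mP=mP(\rho)\eta+o(\eta).
$$
Thus $f(b)<g(b)<P(b)$ for small $\eta$, and Step 2 extends $g$ to a $C^1$ function on $[0,\rho+\eta]$.

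Carry out Step 3 for this $g$ on the normal bundle, with $\theta_1=\rho+\eta$, $\|G-g\|_{C^1}\le\eta$ and $\varepsilon\le\eta$. Let $\phi$ be the sum of $\phi_F$ over the sheets of $E$. It is smooth and closed away from the origin, and it restricts to the volume form of $C(L)$. Where there is at most one sheet, $|\phi|\le1$.

In the shell, we have $F=o(1)$, $F'=\chi G'$, $G'=-\kappa mP(\rho)+o(1)$ and $J\ge P(\rho)-o(1)$. By (3), each sheet contributes $-\kappa t_ie(z_i)+o(1)$ with $0\le t_i\le1$. By convexity, $|t_1e(z_1)+t_2e(z_2)|\le\sigma$. So on the overlap
$$
|\phi|\le\kappa\sigma+o(1)<1
$$
for small $\eta$. Comass is at most the Euclidean norm, so $\phi$ is a calibration. This completes the proof of Theorem A. ∎
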